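\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\cen}{\operatorname{cen}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\instr}[1]{\par\medskip\noindent{\sl$\bullet$ #1}\par\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\title[The conjugacy problem in nearly linear time]{The conjugacy problem in groups of 3-manifolds in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the conjugacy problem in the fundamental group of any compact 3-manifold, orientable or not, in time $O(n\log^3n)$, by an algorithm that also finds a conjugating element. The conjugator length function is at most linear, unless the group contains the Heisenberg group, in which case it is quadratic. Both results hold for finite extensions of closed 3-manifold groups and for their retracts. The same time bound follows for the conjugacy problem in closed surface-by-cyclic groups and for the twisted conjugacy problem in closed surface groups.
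\end{abstract}

\maketitle

\section*{Introduction}

Dehn's conjugacy problem for a finitely generated group asks whether two given words $u,v$ represent conjugate elements. In the group of a manifold it asks whether two loops are freely homotopic. When the problem is solvable, one wants to know how long it takes to decide, and how long a conjugating element has to be. We study both questions for 3-manifolds, by which we mean compact connected ones, possibly with boundary and possibly non-orientable. We use the geometrisation theorem throughout.

Solvability was proved by Sela for knot groups \cite{sela}, and by Pr\'eaux for orientable \cite{P1} and then for non-orientable 3-manifolds \cite{P2}. Hamilton, Wilton and Zalesskii \cite{HWZ} later showed that the groups of orientable 3-manifolds are conjugacy separable, and the problem is solvable uniformly in the manifold \cite[Theorem 4.10]{AFW2}. These results do not bound the running time.

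Bounds are known in special cases. The problem takes linear time in hyperbolic groups \cite{EH,BH} and in groups of compact special cube complexes \cite{CGW}. It takes cubic time in groups hyperbolic relative to abelian subgroups \cite{AC} (see also \cite{Bu}), and polynomial time in the groups $\Z^d\rtimes\Z$ \cite{CK}. We know of no polynomial bound that covers graph manifolds. For the word problem, Sisto and Zbinden \cite{SZ} obtained the bound $O(n\log^3n)$ in 3-manifold groups, on a Turing machine.

For the length of conjugators, the general bound recorded in the survey \cite{BRS} is the quadratic one for prime 3-manifolds, due to Behrstock and Dru\c{t}u \cite{BD} and Sale \cite{Sale}. It is attained by the Heisenberg group \cite{BRS}. Linear bounds are known for $Sol$ manifolds \cite{Sale}, for relatively hyperbolic groups modulo their peripheral subgroups \cite{AS}, and for Morse elements of hierarchically hyperbolic groups \cite{AB}.

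We prove that the conjugacy problem takes time $O(n\log^3n)$ in every 3-manifold group, and that the Heisenberg group is the only obstruction to a linear bound on conjugators. The proof handles arbitrary finite extensions of closed 3-manifold groups. This is not a formal consequence, since solvability itself can be lost in an extension of index 2 \cite{CM}.

Two points carry the proof. First, a loop that crosses the tori of the JSJ decomposition can slide along each of them. We remove this freedom by marking a point in each torus crossed, using only the two adjacent syllables of the loop. Conjugacy then becomes a single string matching problem. Second, in a cusped hyperbolic piece, elliptic and parabolic elements can be put in standard position by a procedure that halves their length at each round.

\section{Statement of the results}

The group and its finite generating set are fixed. Constants may depend on them, and finite data attached to the group are regarded as part of the program; we make no claim about complexity when the manifold varies. As in \cite{EH,CGW}, time is measured on a random access machine, whose registers here hold $O(\log n)$ bits. We write $|g|$ for word length. A {\sl power word} is a product $w_1^{m_1}\cdots w_r^{m_r}$ of words with exponents written in binary.

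Let $\CC$ be the class of groups having a subgroup of finite index isomorphic to the fundamental group of a closed 3-manifold.

\begin{thm}[Main result]
Let $G$ be the fundamental group of a compact 3-manifold or, more generally, a retract of a group in $\CC$. There is an algorithm which, given words $u,v$ of total length $n$, decides in time $O(n\log^3n)$ whether they are conjugate in $G$, and if so returns a power word $c$ with $cuc^{-1}=v$.
\end{thm}

The group of a 3-manifold with boundary is a retract of the group of its double, by the folding map. In the same way, Theorem A covers compact 3-orbifolds that are finitely covered by manifolds.

Let $\CL_G(n)$ be the least $N$ such that any two conjugate elements with $|u|+|v|\le n$ have a conjugator of length at most $N$.

\begin{thm}
Let $G$ be as in Theorem A. If $G$ does not contain the integral Heisenberg group, then $\CL_G(n)=O(n)$. If it does, then $\CL_G(n)=\Theta(n^2)$.
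\end{thm}

For an orientable 3-manifold the second case occurs exactly when some prime summand is a closed $Nil$ manifold. In that case a conjugator cannot always be written letter by letter in nearly linear time, which is why Theorem A uses power words.

The reductions in \cite[\S1]{P2} take linear time, so the consequences drawn there also become quantitative.

\begin{thm}
Let $\M$ be a 3-manifold and $\F\subset\partial\M$ a compact connected surface. One can decide in time $O(n\log^3n)$ whether a word of length $n$ in $\pi_1(\M)$ represents a loop freely homotopic into $\F$.
\end{thm}

\begin{proof}[Proof that Theorem A $\implies$ Theorem C]
Glue two copies of $\M$ along $\F$. The resulting group is the amalgam of two copies of $\pi_1(\M)$ over the image $K$ of $\pi_1(\F)$. Let $g,\bar g$ be the two copies of the given element. If $g$ is conjugate into $K$, they are conjugate. If not, each fixes just one vertex of the Bass--Serre tree, and these vertices lie in different orbits, so $g$ and $\bar g$ are not conjugate.
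\end{proof}

\begin{thm}
The conjugacy problem in a closed surface-by-cyclic group, and the twisted conjugacy problem for a fixed automorphism of a closed surface group, can be solved in time $O(n\log^3n)$.
\end{thm}

\begin{proof}[Proof that Theorem A $\implies$ Theorem D]
Let $K$ be a closed surface group. If $G$ is a finite extension of $K$, it is a retract of $G\times\Z\in\CC$. The group $K\rtimes_\phi\langle t\rangle$ is that of a surface bundle, by the Dehn--Nielsen theorem. Finally, $\phi(g)ug^{-1}=v$ means that $g$ conjugates $t^{-1}u$ to $t^{-1}v$, and any conjugator between these two elements can be moved into $K$ by multiplying it by a power of $t^{-1}u$.
\end{proof}

\section{Proof of Theorem A}

There are four steps. In the first we make the group act on a tree. In the second we solve the problem in the vertex groups. In the third we reduce words in the graph of groups, and treat the hyperbolic elements of a torsion-free subgroup of finite index. The fourth assembles the algorithm.

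We use three standard tools without further comment.
\begin{itemize}
\item[--] Given a subgroup of finite index, Reidemeister--Schreier rewriting turns a word, in linear time, into a word of the subgroup followed by a coset representative.
\item[--] Integers of $B$ bits can be multiplied and divided in time $O(B\log B)$, and extended gcds take time $O(B\log^2B)$ \cite{HvdH,GG}.
\item[--] One can decide in linear time whether one string is a cyclic permutation of another, and find the shift \cite{KMP}.
\end{itemize}

\subsection{\bf Step 1: Reduction to a group acting on a tree.}

If $r:G\to G_0$ is a retraction and $c\in G$ conjugates $u\in G_0$ to $v\in G_0$, then so does $r(c)$. Hence Theorem A passes to retracts.

\instr{From now on $G$ belongs to $\CC$.}

\begin{lem}[Decomposition]\label{decomp}
The group $G$ has a torsion-free normal subgroup $H$ of finite index $k$, and a cocompact action without inversions on a tree $T$, with the following properties.
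\begin{itemize}
\item[(i)] $H$ is the free product of a free group and of groups $\pi_1(\N_i)$, where each $\N_i$ is closed, orientable and aspherical. Either $\N_i$ is geometric, or its JSJ pieces are finite volume hyperbolic manifolds and products $\Sigma\times S^1$ with $\Sigma$ orientable and $\chi(\Sigma)<0$.
\item[(ii)] Remove from $T$ the open edges with finite stabiliser. Each component is either a single vertex, whose stabiliser meets $H$ trivially or in a conjugate of a geometric $\pi_1(\N_i)$, or the barycentric subdivision of the JSJ tree of a conjugate of a non-geometric $\pi_1(\N_i)$.
\item[(iii)] Edge stabilisers are undistorted in $G$.
\end{itemize}
\end{lem}

\begin{proof}
The group of a closed orientable 3-manifold is a free product of finite groups, infinite cyclic groups and groups of closed aspherical manifolds. A non-geometric aspherical factor has a finite cover whose Seifert pieces are as in (i) \cite[\S2]{KL}, and this property passes to further finite covers. Map the free product onto a product of suitable finite quotients of its factors, and let $H$ be the normal core in $G$ of the kernel. This gives (i), by Kurosh's theorem.

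As $G$ is finitely presented, it acts cocompactly on a tree $T_0$ with finite edge stabilisers and with vertex stabilisers that are finite or one-ended \cite{Du}. The subgroup $H$ acts with trivial edge stabilisers. By uniqueness of the Grushko decomposition, its non-trivial vertex stabilisers are the conjugates of the $\pi_1(\N_i)$.

Let $W$ be a vertex stabiliser with $W\cap H=\pi_1(\N_i)$ non-geometric. Automorphisms of $\pi_1(\N_i)$ are induced by homeomorphisms \cite{Wa}, and these preserve the JSJ decomposition up to isotopy. The vertices of the JSJ tree are determined by their stabilisers. So conjugation defines an action of $W$ on that tree, extending the action of $W\cap H$. After subdivision there are no inversions, and finite subgroups fix vertices. We can therefore replace the vertex of $T_0$ equivariantly by the subdivided tree. This gives $T$ and (ii).

By \cite[Theorem 1.1]{KL}, the universal cover of a non-geometric $\N_i$ is bi-Lipschitz homeomorphic to that of a closed non-positively curved manifold, by a map preserving the JSJ decompositions. By the flat torus theorem the groups of the JSJ tori are then undistorted in $\pi_1(\N_i)$. This group is a retract of $H$, which proves (iii).
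\end{proof}

Write $G_\vv,G_e$ for stabilisers and $H_\vv,H_e$ for their intersections with $H$. An edge is {\sl toral} if $H_e\simeq\Z^2$; otherwise $H_e=1$. A vertex is {\sl isolated} if it meets no toral edge. The other vertices are {\sl cusped}, {\sl Seifert} or {\sl flat}, according as they come from a hyperbolic piece, a product piece or the midpoint of a JSJ edge. Each $G_\vv$ is of one of the following types:
\begin{itemize}
\item[(a)] virtually abelian;
\item[(b)] word hyperbolic;
\item[(c)] an extension of a word hyperbolic group by an infinite cyclic normal subgroup;
\item[(d)] virtually the group of a closed $Nil$ manifold;
\item[(e)] virtually the group of a closed $Sol$ manifold;
\item[(f)] the group of a cusped vertex.
\end{itemize}
Type (c) comes from Seifert manifolds with hyperbolic base, whose fibre subgroup is characteristic. In type (f), Mostow--Prasad rigidity gives an action of $G_\vv$ on $\HH$, with finite kernel and finite covolume, in which the toral edge groups are the cusp stabilisers.

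Let $F_\vv$ be the fibre subgroup of $H_\vv$ if $\vv$ is Seifert, and let $F_\vv=1$ if $\vv$ is cusped. In both cases there is a homomorphism
$$\rho_\vv:H_\vv\longrightarrow\PSL_2(\overline{\Q})$$
with kernel $F_\vv$ and discrete image, such that the toral edges at $\vv$ correspond bijectively to the parabolic fixed points, with the same stabilisers. For a cusped vertex this is the holonomy \cite{AFW}. For a Seifert vertex, glue the interior of $\Sigma$ from ideal triangles without shearing; the image then lies in $\PSL_2(\Z)$. We have two standard facts:
\begin{equation}\label{acyl}
H_e\cap H_f=F_\vv,\qquad F_\vv\cap F_\ww=1 .
\end{equation}
Here $e,f$ are distinct toral edges at $\vv$, and $\vv,\ww$ are the two ends of a JSJ edge. The second equality expresses the minimality of the JSJ decomposition.

\begin{lem}[The centre of an elliptic element]\label{centre}
Let $h\in H\smallsetminus\{1\}$ fix a vertex of $T$. Its fixed tree is one of the following: a vertex; a subdivided JSJ edge; or the union of the JSJ edges at a Seifert vertex $\vv$ with $h\in F_\vv$. The centre $\cen(h)$ of this bounded tree is a vertex of $T$, and $\cen(ghg^{-1})=g\cdot\cen(h)$ for all $g\in G$.
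\end{lem}

\begin{proof}
The element $h$ fixes only toral edges, and if it fixes half of a JSJ edge it fixes all of it. Suppose that it fixes two JSJ edges at $\vv$. By \eqref{acyl} it lies in $F_\vv$, so it fixes all the JSJ edges at $\vv$ and no others. The remaining assertions follow.
\end{proof}

\subsection{\bf Step 2: Algorithms in the vertex groups.}

Fix a graph of groups for the action on $T$. Its vertex and edge groups are called {\sl standard}. For each edge group choose a transversal of $H_e$ in $G_e$ and, if $e$ is toral, a basis $\alpha,\beta$ of $H_e$. A {\sl symbol} is an element $t\alpha^x\beta^y$ of $G_e$, stored as $t$ together with $x,y$ in binary; when $G_e$ is finite it is just $t$. A symbol can be {\sl expanded} into a word of length $O(1+|x|+|y|)$ in either adjacent vertex group.

\begin{lem}[Codes and membership]\label{codes}\
\begin{itemize}
\item[(i)] Each vertex group has an injective map to binary strings, its {\sl code}. For a word of length $n$ the code has length $O(n)$ and is computed in time $O(n\log^2n)$.
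\item[(ii)] Let $\vv$ be non-isolated. Given a product of generators of $G_\vv$ and symbols, with $B$ bits in all, one can decide in time $O(B\log^2B)$ whether it lies in a given standard edge group at $\vv$, and if so write it as a symbol.
\item[(iii)] In type {\rm (c)}, let $z$ generate the cyclic subgroup. Given a word of length $n$ equal to $z^m$, one has $m=O(n)$, and $m$ can be computed in linear time.
\end{itemize}
\end{lem}

\begin{proof}
(iii) We argue as in \cite[\S3]{SZ}. Run Dehn's algorithm in the hyperbolic quotient, using a stack. Each replacement shortens the word and releases a bounded power of $z$. Move this power to the left end. Its sign depends only on whether the content of the stack centralises $z$, and this information can be stored with each entry.

(i) and (ii). In a fixed finitely generated subgroup of $GL_d(\Q)$, a product of matrices with $B$ bits in all has $O(B)$ bits. Multiplying along a balanced binary tree computes it in time $O(B\log^2B)$ (cf.\ \cite{OS}). In a group that is linear over $\Q$ we can thus take the matrix as the code. This covers the virtually polycyclic types (a), (d), (e). In type (b) take the shortlex normal form, which is computable in linear time by Shapiro's algorithm \cite{EH}. In type (c) take the shortlex form in the quotient, together with the exponent given by (iii).

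If $\vv$ is non-isolated, $H_\vv$ has a faithful rational representation in which all toral edge groups are unipotent. For a flat vertex this is clear. Otherwise take the adjoint representation of $\rho_\vv$, restrict scalars, and in the Seifert case add a $2\times2$ unipotent block for the fibre. Now induce to $G_\vv$. The $H_e$ remain unipotent, since $G_\vv$ permutes them by conjugation. This gives (i) in type (f).

The matrix of $t\alpha^x\beta^y$ is polynomial in $x,y$, so the product $g$ in (ii) can be computed in the stated time. For a finite edge group, compare $g$ with each element. For a toral one, test for each $t$ whether $t^{-1}g$ is unipotent and $\log(t^{-1}g)=x\log\alpha+y\log\beta$ has an integer solution.
\end{proof}

The next lemma is a variant of Pr\'eaux's algorithm $\mathfrak{CP3}$ in \cite{P2}.

\begin{lem}[Passing to a finite extension]\label{ext}
Let $S$ be a normal subgroup of index $q$ in a group $W$, and let $u,v\in W$. Suppose that $u^q\ne1$ and that the centraliser $Z_S(u^q)$ is infinite cyclic. For each $t$ in a transversal of $S$ choose, if there is one, an element $h_t\in S$ that conjugates $tu^qt^{-1}$ to $v^q$. Then $u$ and $v$ are conjugate in $W$ if and only if one of the $h_tt$ conjugates $u$ to $v$.
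\end{lem}

\begin{proof}
The element $u$ normalises $Z_S(u^q)\simeq\Z$ and commutes with the non-trivial element $u^q$ of it, so it centralises $Z_S(u^q)$. Suppose that $c\in St$ conjugates $u$ to $v$. Then $h_t$ exists, and $c^{-1}h_tt$ lies in $Z_S(u^q)$ and hence commutes with $u$.
\end{proof}

\begin{lem}[Types (a) to (d)]\label{easy}
In a group $W$ of type {\rm (a)}, {\rm (b)} or {\rm (c)}, one can decide conjugacy and find a conjugating word of length $O(n)$ in time $O(n\log^2n)$. The same holds in type {\rm (d)}, where the conjugator is a power word representing an element of length $O(n^2)$.
\end{lem}

\begin{proof}
(a) Let $L\simeq\Z^d$ be normal of finite index. After replacing $u$ in turn by its conjugates under a transversal, we look for a conjugator $x\in L$. We need $vu^{-1}\in L$ and $(I-\varphi)x=vu^{-1}$, where $\varphi$ is the action of $u$ on $L$. The matrix $\varphi$ belongs to a fixed finite set, and the right-hand side has norm $O(n)$. The Smith normal form of $I-\varphi$ gives a solution of norm $O(n)$ when there is one.

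(b) By \cite[Theorem 1]{BH}, which builds on \cite{EH}, conjugacy in a hyperbolic group can be decided and a conjugator found in linear time.

(c) Let $Z=\langle z\rangle$ be the cyclic subgroup and $W^+$ its centraliser, which has index at most 2. Suppose first that $u\notin W^+$. Then $z^juz^{-j}=z^{2j}u$, so $u,v$ are conjugate if and only if they are conjugate in the hyperbolic group $W/\langle z^2\rangle$. Lift a conjugator from that group, and correct it by some $z^j$ with $j=O(n)$, using Lemma \ref{codes}(iii).

Now let $u,v\in W^+$, and let $C$ be the preimage in $W^+$ of the centraliser of $vZ$. We claim that $C$ centralises $v$. The formula $hvh^{-1}=z^{\delta(h)}v$ defines a homomorphism $\delta:C\to\Z$. If $v^r\in Z$ for some $r>0$, then $r\delta(h)=0$. Otherwise $\langle v,z\rangle$ has finite index in $C$, because the quotient is hyperbolic, and $\delta$ vanishes on it. In both cases $\delta=0$. It therefore suffices, for each $t$ in a transversal of $W^+$, to find one conjugator from $tut^{-1}$ to $v$ in the hyperbolic group $W^+/Z$, and to test a lift of it.

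(d) Let $S$ be a torsion-free nilpotent normal subgroup of finite index, with centre $Z=\langle z\rangle$ and $S/Z\simeq\Z^2$. A word of length $n$ in $S$ has Mal'cev coordinates $O(n),O(n),O(n^2)$, which are computed in linear time. As in (a), we may look for a conjugator in $S$. Applying (a) modulo $Z$, we conjugate $u$ by a word of length $O(n)$ so that $v=z^mu$ with $m=O(n^2)$.

Any further conjugator lies in $C=\{h\in S:huh^{-1}u^{-1}\in Z\}$. This group depends only on the coset $uS$, and it has at most three generators $y_i$, which we fix in advance. Again $huh^{-1}=z^{\delta(h)}u$ defines a homomorphism on $C$, and $\delta(y_i)=O(n^2)$. It remains to solve $\sum x_i\delta(y_i)=m$. Unless $\delta=0$, order the generators so that $|\delta(y_1)|$ is largest, and reduce the other unknowns modulo $\delta(y_1)$. This gives a solution with all $x_i=O(n^2)$, when there is one.
\end{proof}

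\begin{lem}[Type (e)]\label{sol}
In a group $W$ of type {\rm (e)} one can decide conjugacy in time $O(n\log^2n)$, and find a conjugating power word that represents an element of length $O(n)$.
\end{lem}

\begin{proof}
Let $S=L\rtimes\langle t\rangle$ be normal of finite index $q$, where $L=\Z^2$ and $t$ acts by a hyperbolic matrix $A$. The subgroup $L$ is characteristic in $S$. An element $xt^j$ of length $O(n)$ has $j=O(n)$, and $x$ has $O(n)$ bits. Conversely, these bounds imply length $O(n)$, as $L$ is exponentially distorted. Group operations on such coordinates take time $O(n\log^2n)$. So does solving a $2\times2$ integer linear system with $O(n)$-bit coefficients, and the solution found has $O(n)$ bits.

{\it First case: $u^q\in L$.} Running through a transversal, we look for a conjugator $xt^j\in S$. Once $j=O(n)$ is given, $x$ is found from a linear system as in Lemma \ref{easy}(a). So it is enough to list boundedly many candidates for $j$.

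If $u^q\ne1$, we need $A^ju^q=v^q$. The coordinate of a non-zero $O(n)$-bit vector of $L$ along the expanding eigenline is a non-zero quadratic number, of modulus between $2^{-O(n)}$ and $2^{O(n)}$. Hence there is at most one $j$, it is $O(n)$, and binary search finds it.

If $u^q=1$ and $u$ inverts $S/L$, then $j$ is determined by $v\equiv t^{2j}u$ modulo $L$.

If $u^q=1$ and $u$ centralises $S/L$, then $t$ permutes the $L$-conjugacy classes of the elements of $Lu$ whose $q$-th power is trivial. Let $\varphi$ be the action of $u$ on $L$. These classes form the group $\ker(I+\varphi+\dots+\varphi^{q-1})/(I-\varphi)L$, which has two generators and is killed by $q$. So we may take $0\le j<q^2$.

{\it Second case: $u^q\notin L$.} The centraliser $Z_S(u^q)$ meets $L$ trivially, so it is cyclic. By Lemma \ref{ext} we only need to treat, in $S$, two elements $at^m$ and $bt^m$ with $a,b\in L$ and $m\neq0$. Passing to inverses, assume $0<m=O(n)$. The element $xt^j$ conjugates the first to the second if and only if $(I-A^m)x=b-A^ja$, and we may take $0\le j<m$. Put
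$$\xi=(I-A^m)^{-1}a,\qquad \eta=(I-A^m)^{-1}b .$$
These are points of the torus $\mathbb{R}^2/\Z^2$ fixed by $A^m$, and we must find $j$ with $A^j\xi=\eta$.

The map $A$ is expansive. So there is an integer $r$ such that, for any translate of the square grid of side $1/r$, a point is determined by the bi-infinite sequence of cells that its orbit visits. It suffices to compute these sequences for $\xi$ and $\eta$ over one period, and to compare them up to cyclic permutation.

Choose $p=O(\log n)$ with $2^{-p}<1/(10rm)$. We first compute the $2m$ points $A^i\xi,A^i\eta$, $0\le i<m$, to within $2^{-p}$. Let $\|A\|\le2^{\kappa-2}$ in the sup norm, and let $\ell$ be a power of 2. Given a point to within $2^{-\kappa\ell-p}$, we obtain $\ell$ consecutive iterates by two recursive calls. The first uses the point itself and the second its image under $A^{\ell/2}$. Both can be rounded to $\kappa\ell/2+p+O(1)$ bits with total error at most $2^{-\kappa\ell/2-p}$. Each call costs $O((\ell+\log n)\log n)$ apart from its subcalls, so the total is $O(n\log^2n)$.

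Now consider the $5m$ translates of the grid by $(i,i)/(5rm)$, $0\le i<5m$. Each of the $4m$ computed coordinates is at distance less than $1/(10rm)$ from a grid line for at most one $i$. Choose an $i$ for which this never happens. For that grid, each approximate point lies in the same cell as the exact one. String matching now gives $j$, and a linear system gives $x$.
\end{proof}

We turn to type (f). By Wise's theorem \cite{Wi} (see also \cite[Theorem A]{GM}), such a group has a normal subgroup of finite index which is the fundamental group of a compact special cube complex. Say that a word with prefixes $p_0,\dots,p_\ell$ is {\sl $K$-quasi-geodesic} if $|i-j|\le K|p_i^{-1}p_j|+K$ for all $i,j$. The decision part of the next lemma is due to Crisp, Godelle and Wiest \cite{CGW}. We obtain the conjugator from a virtual retraction, as in \cite{Mi}.

\begin{lem}[Special groups]\label{special}
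Let $S=\pi_1(Y)$, with $Y$ a compact special cube complex. Any word can be replaced in linear time by an equal $K$-quasi-geodesic word, for a fixed $K$. One can decide conjugacy in $S$, and find a conjugating word of length $O(n)$, in time $O(n\log n)$.
\end{lem}

\begin{proof}
By \cite{HW}, $Y$ has a local isometry to the Salvetti complex of a right-angled Artin group $A$, and $S$ is a retract of a subgroup $A_0$ of finite index in $A$. By \cite[\S2]{CGW}, in linear time one can do the following in $A$: find a geodesic word; conjugate an element to a cyclically reduced product of commuting non-split factors; and decide conjugacy. The last algorithm brings conjugate words to the same form by $O(n)$ cyclic reductions and cyclings of single letters. Recording these letters gives a conjugator of length $O(n)$.

The universal cover of $Y$ is convex in that of the Salvetti complex. So a geodesic word in $A$ for an element of $S$ labels a combinatorial geodesic in $\widetilde Y$. This gives the first assertion.

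The centraliser of a cyclically reduced element of $A$ is generated by the maximal roots of its non-split factors, and by the generators outside its support that commute with its support \cite{Sv}. If a cyclically reduced $g$ equals $y^p$, then $y$ is cyclically reduced. It is obtained from $g$ by keeping, for each generator, the first $1/p$ of its occurrences. Trying the prime factors of $|g|$ thus finds the maximal root in time $O(n\log n)$. So we can compute boundedly many generators $z_i$ of $Z_A(u)$, each of length $O(n)$.

Let $c$ conjugate $u$ to $v$ in $A$. Then $u,v$ are conjugate in $S$ if and only if they are conjugate in $A_0$, that is, if and only if $cZ_A(u)$ meets $A_0$. This is decided in the finite quotient of $A$ by the normal core of $A_0$. If it holds, $A_0$ contains the product of $c$ with boundedly many $z_i^{\pm1}$, and we apply the retraction to this product.
\end{proof}

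Let $W$ be of type (f). Fix a $W$-invariant family of disjoint horoballs in $\HH$ with cocompact complement, and a point $o$ outside them. The next lemma is the argument of Floyd \cite{Fl} and Karlsson \cite{Ka}.

\begin{lem}\label{floyd}
For all $K,D$ there is $R$ with the following property. If $p_0,\dots,p_\ell$ is a $K$-quasi-geodesic path in $W$, and the segment $[p_0o,p_\ell o]$ passes within $D$ of $\gamma o$, then $|\gamma^{-1}p_i|\le R$ for some $i$.
\end{lem}

\begin{proof}
We may take $\gamma=1$. A chord of length $d$ in a horoball can be replaced by a path of length $2\sinh(d/2)$ in the horosphere, and this function is superadditive. Hence $|g|=O(e^{d(o,go)/2})$ for $g\in W$. Seen from $o$, the points $p_io$ and $p_{i+1}o$ therefore subtend an angle $O(|p_i|^{-2})$. At most $O(r)$ indices have $|p_i|\le r$. So if all $|p_i|>R$, the sum of the angles is $O(1/R)$. For large $R$ the two endpoints are then far from $o$ and subtend a small angle, and the segment joining them misses the ball of radius $D$.
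\end{proof}

\begin{lem}[Type (f)]\label{cusped}
In time $O(n\log^2n)$ one can do the following in $W$.
\begin{itemize}
\item[(i)] Conjugate a non-loxodromic element, by a word of length $O(n)$, into a fixed finite set or into a standard cusp group. For an element of infinite order the second can always be arranged.
\item[(ii)] Decide conjugacy and find a conjugating word of length $O(n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S\le H_\vv$ be a compact special normal subgroup of $W=G_\vv$, of finite index $q$. Lemma \ref{special} provides $K$-quasi-geodesic words in $W$, after enlarging $K$. The matrix $\rho_\vv(u^q)$ shows whether $u$ is loxodromic, parabolic or of finite order.

(i) Let $u$ be non-loxodromic, and given by a $K$-quasi-geodesic word with prefixes $p_0,\dots,p_\ell$. We claim that, for a constant $R$ and a finite set $\mathcal B$ of horoballs, both independent of $u$, one of the following holds.
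\begin{itemize}
\item[(1)] $|p_i^{-1}up_i|\le R$ for some $i$.
\item[(2)] There are $i,j$ with $|p_j^{-1}up_i|\le R$ such that, for every $s$ between $i$ and $j$, the element $p_s^{-1}up_s$ preserves a horoball of $\mathcal B$.
\end{itemize}
Below, ``near'' means at a distance bounded independently of $u$. Since $u$ is not loxodromic, $d(o,u^2o)\le d(o,uo)+O(1)$ \cite[Ch.~9, \S2]{CDP}. By thinness of the triangle $o,uo,u^2o$, the midpoint $\mu$ of $[o,uo]$ satisfies $d(\mu,u\mu)\le c_0$ for a universal $c_0$. If $\mu$ is within $c_0$ of the complement of the horoballs, then by Lemma \ref{floyd} some $p_io$ is near $\mu$, and (1) holds.

Otherwise $\mu$ and $u\mu$ lie in the same horoball $B$, so $uB=B$. Let $\pi$ be the nearest point projection to $B$. The segment $[o,uo]$ enters $B$ near $\pi(o)$ and leaves it near $\pi(uo)=u\pi(o)$. By Lemma \ref{floyd} there are $i,j$ with $p_io$ near $\pi(o)$ and $p_jo$ near $u\pi(o)$. This bounds $|p_j^{-1}up_i|$.

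Let $s$ lie between $i$ and $j$. The segments from $p_so$ to $p_io$ and to $p_jo$ end near $B$, so both pass near $\pi(p_so)$. By Lemma \ref{floyd} there are $s'\le s\le s''$ with $p_{s'}o$ and $p_{s''}o$ near $\pi(p_so)$. Then $s''-s'$ is bounded, so $p_so$ is near $B$. Thus $p_s^{-1}B$ is one of the finitely many horoballs near $o$. This proves the claim.

The algorithm is as follows. If $\ell$ is below a suitable constant, stop. Otherwise put $\sigma=\lfloor\ell/(12K)\rfloor$, and consider the boundedly many prefixes $p$ whose length is a multiple of $\sigma$. For each of them, test by Lemma \ref{codes}(ii) whether $p^{-1}up$ preserves a horoball of $\mathcal B$. If so, a fixed element conjugates it into a standard cusp group, and we stop. The resulting symbol expands to length $O(n)$, by Lemma \ref{decomp}(iii).

If all these tests fail, then either (1) holds, or (2) holds with $|i-j|<\sigma$. In both cases $|p_i^{-1}up_i|\le\sigma+R$. So one of our prefixes satisfies $|p^{-1}up|\le3\sigma+R$, and the quasi-geodesic word for this conjugate has length at most $\ell/4+KR+K\le\ell/2$. Compute these words for all our prefixes, keep the shortest, and repeat. The lengths decrease geometrically, which gives the bounds on the time and on the conjugator. The parabolic elements of the final finite set are moved into standard cusp groups by a table.

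(ii) If $u$ is loxodromic then $Z_S(u^q)$ is cyclic, and Lemmas \ref{ext} and \ref{special} apply. A parabolic element preserves a unique horoball. So after (i), two parabolic elements are conjugate if and only if they lie in the same standard cusp group and are conjugate there, which Lemma \ref{easy}(a) decides. A cusp group has finitely many conjugacy classes of elements of finite order. So (i) and Lemma \ref{easy}(a) conjugate any element of finite order into a fixed finite list, and a table finishes.
\end{proof}

Every vertex group has finitely many conjugacy classes of elements of finite order. We have just seen this in type (f), and it is classical for hyperbolic and for virtually polycyclic groups. It follows in type (c), because the elements of finite order in a coset of the cyclic subgroup fall into at most two classes.

\subsection{\bf Step 3: Algorithms in the graphs of groups.}

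Besides $T$ we use a tree $T_H$ for $H$ alone. It comes from the free product in Lemma \ref{decomp}(i), refined by the JSJ decompositions {\sl without} subdivision. Its edge groups are trivial or $\Z^2$, and it has no flat vertices. An element of $H$ that is elliptic on $T_H$ is elliptic on $T$.

In either graph of groups, elements are represented by loops
$$g_0e_1g_1\cdots e_mg_m ,$$
whose {\sl syllables} $g_i$ lie in vertex groups \cite{Serre}. We identify an edge group with its images at both ends, so that $ae=ea$ for $a$ in the group of $e$. A {\sl pinch} is a subword $ea\bar e$ with $a$ in the group of $e$. A path is {\sl reduced} if it has no pinch. A loop $e_1g_1\cdots e_mg_m$ is {\sl cyclically reduced} if it has none when read cyclically.

\begin{lem}[Cyclic reduction]\label{reduce}
Let $u$ be a word of length $n$ in $G$ or in $H$. In time $O(n\log^3n)$ one can conjugate it, by a word of length $O(n)$, either to a word of length $O(n)$ in a standard vertex group, or to a cyclically reduced loop with $m\ge1$ edges and total length $O(n)$. In particular the word problem takes time $O(n\log^3n)$.
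\end{lem}

\begin{proof}
Write $u$ as a loop of length $O(n)$. We allow syllables to contain symbols, and we replace each pinch by a single symbol. At every stage, the symbols present are then equal to pairwise disjoint subwords of the input. By Lemma \ref{decomp}(iii), a symbol that stands for a subword of length $\ell$ has exponents $O(\ell)$. So it has $O(\log n)$ bits, and a syllable that stands for a subword of length $\ell$ has $O(\ell+1)$ bits and expands to length $O(\ell+1)$.

To reduce a path of length $n'$, cut it in half and reduce each half recursively. Only the middle syllable of the concatenation can give a pinch. If it does, we replace the pinch by a symbol $a$. The new middle syllable is $g\,a\,g'$, where $g,g'$ are the next syllables of the two halves, and we continue.

Suppose that $g$ and $g'$ stand for subwords of total length $\ell$. Then $g\,a\,g'$ has $O(\ell+\log n)$ bits. By Lemma \ref{codes} it is tested in time $O((\ell+1)\log^2n)$; at an isolated vertex the edge groups are finite and codes suffice. Each syllable of the two halves enters at most one test. So the merge costs $O(n'\log^2n)$, and the whole recursion costs $O(n\log^3n)$.

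Cyclic reduction is one more merge, of the end of the reduced loop with its beginning. Symbols now stand for disjoint subwords of the cyclic input word, so the same estimates hold. The conjugator is a prefix of the reduced loop. Finally, expand all the symbols.
\end{proof}

For the rest of this step we work in the graph of groups of $H$. We denote its edge groups by $E_e$, write them additively when convenient, and identify each toral one with $\Z^2$.

\begin{lem}[Markers]\label{marker}
Let $e$ be a toral edge ending at $\vv$, and $f$ an edge starting at $\vv$. To each $g\in H_\vv$ such that $egf$ is not a pinch, one can attach a coset $\Lambda(e,g,f)$ of $F_\vv$ in $E_e$, so that
$$\Lambda(e,agb,f)=a+\Lambda(e,g,f)\qquad\text{for all }a\in E_e,\ b\in E_f.$$
If $g$ is given by a word of length $\ell=O(n)$, then an element of this coset of norm $O(\ell+1)$ can be computed in time $O((\ell+1)\log^2n)$.
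\end{lem}

\begin{proof}
Use the upper half-space model of $\HH$, with $o$ the point at height 1 above 0. Conjugate $\rho=\rho_\vv$ so that $E_e$ fixes $\infty$; in the Seifert case do this within $\PSL_2(\Z)$. Then $a\in E_e$ acts as a translation by some $\tau(a)$. The homomorphism $\tau$ has kernel $F_\vv$, and its image is a lattice in $\mathbb C$ or in $\mathbb R$.

If $f$ is toral, let $\zeta(g)$ be the image under $\rho(g)$ of the fixed point of $E_f$. It differs from $\infty$ because $egf$ is not a pinch. If $E_f$ is trivial, let $\zeta(g)$ be the horizontal coordinate of $\rho(g)o$. In the Seifert case $\zeta(g)$ is real. In all cases
$$\zeta(agb)=\tau(a)+\zeta(g).$$
Fix a half-open fundamental parallelogram, or interval, $\Delta$ for the lattice $\tau(E_e)$, and set
$$\Lambda(e,g,f)=\{a\in E_e:\ \zeta(g)-\tau(a)\in\Delta\}.$$
This is a coset of $F_\vv$ with the required equivariance.

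The orbit of $o$ has bounded height. Consecutive prefixes of $g$ thus give orbit points at bounded Euclidean distance, and the horizontal coordinate of $\rho(g)o$ is $O(\ell)$. If $f$ is toral, $\zeta(g)$ is the base point of a horoball which has bounded Euclidean diameter and lies at bounded hyperbolic distance from $\rho(g)o$. Hence $\zeta(g)=O(\ell+1)$ in both cases, which gives the bound on the norm.

The real coordinates of $\zeta(g)$ in a basis of the lattice lie in a fixed number field and have $O(\ell+1)$ bits. They are computed from the matrix $\rho(g)$. A non-zero element of that field with $B$ bits has modulus at least $2^{-O(B)}$. So their integer parts can be found exactly from approximations to $O(\ell+1)$ bits.
\end{proof}

\begin{lem}[Hyperbolic elements of $H$]\label{hyp}
Let $u,v\in H$, with $u$ hyperbolic on $T_H$. In time $O(n\log^3n)$ one can decide whether they are conjugate in $H$, and find a conjugating word of length $O(n)$.
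\end{lem}

\begin{proof}
Apply Lemma \ref{reduce}. If $v$ is elliptic the answer is no. Otherwise we have two cyclically reduced loops
$$w=e_1g_1\cdots e_mg_m,\qquad w'=e'_1g'_1\cdots e'_{m'}g'_{m'} .$$
Read indices cyclically and put $E_i=E_{e_i}$. A conjugator carries one oriented axis to the other. By the normal form theorem \cite{Serre}, the loops are therefore conjugate if and only if $m=m'$ and, after a cyclic permutation,
\begin{equation}\label{slide}
e_i'=e_i,\qquad g_i'=a_i^{-1}g_i\,a_{i+1}\qquad\text{for some }a_i\in E_i .
\end{equation}

We attach to $w$ a point $x_i\in E_i$ for each $i$. If $E_i$ is trivial there is no choice. Otherwise consider the two markers
$$\Lambda_i^+=\Lambda(e_i,g_i,e_{i+1}),\qquad \Lambda_i^-=\Lambda(\bar e_i,g_{i-1}^{-1},\bar e_{i-1}).$$
They are cosets in $E_i=\Z^2$ of the fibre subgroups at the two ends of $e_i$. Each spans a point or an affine line in $\mathbb R^2$. By \eqref{acyl}, if both span lines, these lines are not parallel. So the Euclidean distance to the affine span of $\Lambda_i^-$ attains its minimum on $\Lambda_i^+$ at finitely many points. Let $x_i$ be the lexicographically least of them.

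This rule commutes with translations. Only finitely many pairs of directions occur, so Lemma \ref{marker} shows that $x_i$ has norm $O(1+\ell_{i-1}+\ell_i)$, where $\ell_i$ is the length of the word $g_i$. It is computed from the markers by a bounded number of arithmetic operations. Put
$$\hat g_i=x_i^{-1}g_i\,x_{i+1},\qquad \hat w=e_1\hat g_1\cdots e_m\hat g_m=x_1^{-1}w\,x_1 .$$
The loop $\hat w$ has total length $O(n)$.

Under the change \eqref{slide}, both $\Lambda_i^+$ and $\Lambda_i^-$ are translated by $-a_i$, and hence so is $x_i$. Thus $\hat g_i$ does not change. It follows that $w$ and $w'$ are conjugate if and only if the sequences $(e_i,\hat g_i)$ and $(e_i',\hat g_i')$ agree up to a cyclic permutation.

Replace each $\hat g_i$ by its code, keeping the letters $e_i$ as separators. This takes time $O(n\log^2n)$ and gives two strings of length $O(n)$, which we compare cyclically. If they match, a conjugator is made up of $x_1$, $x_1'$, a prefix of $\hat w$, and the conjugators from Lemma \ref{reduce}. Its length is $O(n)$.
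\end{proof}

\subsection{\bf Step 4: The conjugacy algorithm.}

Let $u,v\in G$ be given. At each stage we record the conjugators used.

\instr{Apply Lemma \ref{reduce} to $u$ and $v$ in the graph of groups of $G$, and test whether $u^k=1$ and $v^k=1$.}

Each element is now known to be hyperbolic on $T$, of finite order, or elliptic of infinite order. If $u$ and $v$ are of different kinds, they are not conjugate.

\instr{Case (i): both are hyperbolic.}

The group $Z_H(u^k)$ acts by translations on the axis of $u$. By Lemma \ref{centre} this action is faithful, so the group is infinite cyclic. For each $t$ in a transversal of $H$, the element $tu^kt^{-1}$ is hyperbolic on $T$, hence on $T_H$. So Lemma \ref{hyp} finds the elements $h_t$ of Lemma \ref{ext}. Test the at most $k$ candidates $h_tt$ with the solution to the word problem.

\instr{Case (ii): both have finite order.}

Each is now a word of length $O(n)$ in a standard vertex group. Fix, in each of these groups, representatives of the finitely many conjugacy classes of elements of finite order. Step 2 conjugates $u$ and $v$ to representatives. A finite table says which pairs of representatives are conjugate in $G$, and gives conjugators.

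\instr{Case (iii): both are elliptic of infinite order.}

By Lemma \ref{centre}, $u$ fixes $\cen(u^k)$. We conjugate $u$ so that this vertex becomes standard. We start with $u$ in a standard group $G_\vv$. If $\vv$ is isolated, then $\cen(u^k)=\vv$.

Suppose that $\vv$ is cusped or Seifert. If $u^k\in F_\vv$, or if $u^k$ fixes no edge at $\vv$, then again $\cen(u^k)=\vv$. Otherwise $u^k$ fixes exactly one edge at $\vv$, and $u$ fixes this edge too. For cusped $\vv$, Lemma \ref{cusped}(i) detects this situation and conjugates $u$ into a standard edge group. For Seifert $\vv$, cyclically reduce the image of $u^k$ in the free group $\pi_1(\Sigma)$, and compare it with the powers of the boundary words. This detects the situation in linear time and gives a conjugator of length $O(n)$. A further fixed conjugation makes the edge standard. In both cases, Lemmas \ref{codes}(ii) and \ref{decomp}(iii) rewrite $u$ as a word of length $O(n)$ in the flat vertex group at the other end of the edge.

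Suppose now that $\vv$ is flat. Test whether $u^k\in H_\vv\simeq\Z^2$ lies in $F_\ww$ for one of the two ends $\ww$ of the JSJ edge. If not, then $\cen(u^k)=\vv$. If so, then $\cen(u^k)=\ww$, and $u$ fixes the edge from $\vv$ to $\ww$. After a fixed conjugation we rewrite $u$, as before, in the standard vertex group corresponding to $\ww$.

Do the same with $v$. Any conjugator from $u$ to $v$ sends $\cen(u^k)$ to $\cen(v^k)$. So $u$ and $v$ are conjugate if and only if these two standard vertices coincide and $u,v$ are conjugate in the vertex group. Step 2 decides this and finds a conjugator.

\medskip
In each case the algorithms of Steps 2 and 3 are called a bounded number of times, on words of length $O(n)$. The total time is $O(n\log^3n)$, and Theorem A is proved.\hfill$\square$

\section{Proof of Theorem B}

Let $G\in\CC$ and let $r:G\to G_0$ be a retraction. We prove the theorem for $G_0$.

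\medskip\noindent{\it Upper bounds.}
Let $u,v\in G_0$ be conjugate. The conjugator built in Step 4 is a product of boundedly many factors. Each of them either has length $O(n)$, or has length $O(n^2)$ and conjugates one element of length $O(n)$ to another inside a standard vertex group $W$ of type (d). Applying $r$ gives $\CL_{G_0}(n)=O(n^2)$.

Suppose that $G_0$ does not contain the Heisenberg group, and let $S\le W$ be as in Lemma \ref{easy}(d). Then $r$ is not injective on $S$, so its kernel meets the centre of $S$, and $r(W)$ is virtually abelian. By Lemma \ref{easy}(a), applied in the fixed group $r(W)$, the image of each long factor can be replaced by an element of length $O(n)$ that conjugates the same two elements. Hence $\CL_{G_0}(n)=O(n)$.

\medskip\noindent{\it Lower bound.}
We follow the usual computation for the Heisenberg group (cf.\ \cite{BRS}). Let $\langle a,b\rangle\le G_0$ be a Heisenberg group. Replacing $a,b$ by powers, assume that it lies in $H$, and put $z=bab^{-1}a^{-1}$. Since $|z^{n^2}|=O(n)$, the element $z$ is not hyperbolic on $T$. Being central in $\langle a,b\rangle$, it forces that group to fix $\vv=\cen(z)$.

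In types (a), (b), (c), (e) and (f), a nilpotent subgroup is virtually abelian or has Hirsch length at most 2. So $W=G_\vv$ is of type (d), and $\vv$ is isolated. The group $W$ is undistorted in $G$, because $H_\vv$ is a free factor of $H$. Passing to powers again, assume that $a,b$ lie in a subgroup $S\le W$ as in Lemma \ref{easy}(d), with centre $Z$.

The elements $a$ and $b^{n^2}ab^{-n^2}=z^{n^2}a$ are conjugate in $G_0$ and have length $O(n)$. Each fixes only the vertex $\vv$, so any conjugator $c$ lies in $W$. Write $c=ht$, with $h\in S$ and $t$ in a fixed transversal. Then $tat^{-1}=ya$, where $y$ belongs to a fixed finite subset of $Z$, and
$$hah^{-1}a^{-1}=z^{n^2}y^{-1}.$$
The left-hand side, viewed in $Z\simeq\Z$, is a fixed linear function of the image of $h$ in $S/Z\simeq\Z^2$. So that image has norm at least $\varepsilon n^2-O(1)$ for some $\varepsilon>0$. The length of $c$ therefore has a quadratic lower bound in $W$, hence in $G$, and hence in $G_0$.\hfill$\square$

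\end{document}
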